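# Cyclicity of the peripheral spectrum for positive and eventually positive semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every individually eventually positive operator or $C_0$-semigroup on a Banach lattice with order continuous norm has cyclic peripheral spectrum. Among separable Banach lattices, the statement for operators characterises order continuity. Under uniform eventual positivity, and in particular for every positive $C_0$-semigroup, cyclicity holds on all Banach lattices. No growth condition is assumed.

## 1. Introduction

Let $E$ be a complex Banach lattice. A *semigroup* $(T_t)$ on $E$ is either the sequence of powers $T_t=T^t$, $t\in\mathbb N_0$, of a bounded operator $T$, or a $C_0$-semigroup $T_t=e^{tA}$. We exclude the trivial cases $r(T)=0$ and $s(A)=-\infty$, and rescale so that the spectral radius is $r(T)=1$, respectively the spectral bound is $s(A)=0$. Put
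$$\Sigma=\{\beta\in\mathbb R:e^{i\beta}\in\sigma(T)\},\qquad\text{respectively}\qquad \Sigma=\{\beta\in\mathbb R:i\beta\in\sigma(A)\}.$$
The peripheral spectrum is *cyclic* if $\beta\in\Sigma$ implies $m\beta\in\Sigma$ for all $m\in\mathbb Z$.

The semigroup is *individually eventually positive* if for every $f\ge0$ there is $t_f$ such that $T_tf\ge0$ for all $t\ge t_f$. It is *uniformly eventually positive* if $t_f$ can be chosen independently of $f$.

### Previous results

* **Positive operators.** Lotz and Krieger proved cyclicity under growth conditions; see [10] for the history. Dobrick [8] recently removed these conditions and so settled the cyclicity conjecture for a single positive operator.
* **Positive $C_0$-semigroups.** Cyclicity is known under growth conditions on the resolvent; see Greiner [12] and [15, Section C-III.2]. Dobrick's theorem does not directly give the general case, because the spectral mapping theorem fails for positive semigroups.
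* **Uniform eventual positivity.** Cyclicity was proved by Glück [11, Theorem 7.1] for power bounded operators and by Arora [3] for bounded $C_0$-semigroups.
* **Individual eventual positivity.** To my knowledge, the problem was open even for bounded semigroups on $L^2$.

### New results

**Theorem A.** *On every complex Banach lattice, every uniformly eventually positive semigroup has cyclic peripheral spectrum. In particular, this holds for every positive $C_0$-semigroup.*

The main result is the following. It applies, for example, to $L^p$ for $1\le p<\infty$, to $c_0$, and to all reflexive Banach lattices.

**Theorem B.** *If $E$ has order continuous norm, then every individually eventually positive semigroup on $E$ has cyclic peripheral spectrum.*

The hypothesis on $E$ is sharp.

**Theorem C.** *If $E$ is separable and its norm is not order continuous, then there is a power bounded, individually eventually positive operator on $E$ with peripheral spectrum $\{1,i,-i\}$. On the space $c$ of convergent sequences there is a bounded, individually eventually positive $C_0$-semigroup with bounded generator and $\Sigma=\{-1,0,1\}$.*

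### Method

Arora and Glück [4] used Baire's theorem to turn order conditions that hold for vector-dependent parameters into domination by a single vector. Arnold [2] has since applied this principle to growth bounds. We apply it to cones and order intervals, and obtain
$$T_th\ge-\|h\|\,T_tf\qquad(h\ge0,\ t\ge t_0)$$
for all $f$ in a relatively open subset of the positive cone.

This estimate makes $T_t$ positive modulo order bounded sequences. That handles approximate eigenvectors which are not almost order bounded. For the remaining ones, the openness of the set of admissible $f$ yields a non-trivial subinvariant functional, which replaces the missing growth condition.

The other ingredient is Proposition 2. It adapts Dobrick's combination of torsion operators and Vesentini's theorem [8] from one operator to sequences of positive type.

## 2. Spectral preliminaries

In discrete time, $dt$ denotes counting measure. For $\operatorname{Re}\zeta>0$, let $L(\zeta)=(1-e^{-\zeta}T)^{-1}$, respectively $L(\zeta)=(\zeta-A)^{-1}$. In both cases
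$$L(\zeta)h=\int_{[0,t)}e^{-\zeta s}T_sh\,ds+e^{-\zeta t}T_tL(\zeta)h.\tag{1}$$
Hence, for $0<\varepsilon\le1$ and $t\le\tau$,
$$\|(1-e^{-i\beta t}T_t)L(\varepsilon+i\beta)h\|\le C_\tau\big(\|h\|+\varepsilon\|L(\varepsilon+i\beta)h\|\big).\tag{2}$$
If the semigroup is individually eventually positive, then
$$L(\zeta)h=\int_{[0,\infty)}e^{-\zeta t}T_th\,dt\qquad(\operatorname{Re}\zeta>0)\tag{3}$$
as an improper integral. In discrete time this is the Neumann series. In continuous time it is [6, Proposition 7.1].

A *$\beta$-sequence* is a bounded sequence $(z_k)$ in $E$ such that $\liminf\|z_k\|>0$ and $T_tz_k-e^{i\beta t}z_k\to0$ for every $t$.

For an integer $N\ge1$, let $\nu$ be the uniform probability measure on $\{N,N+1\}$, respectively on $[N,N+1]$. Define, as a strong integral,
$$M_\beta=\int e^{-i\beta t}T_t\,d\nu(t).$$

**Lemma 1.** *For every $N$ and $\beta$:*

1. *$r(M_\beta)\le1$.*
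2. *A bounded sequence with $\liminf\|z_k\|>0$ is a $\beta$-sequence if and only if $(1-M_\beta)z_k\to0$.*
3. *$\beta\in\Sigma$ if and only if $1\in\sigma(M_\beta)$, if and only if a $\beta$-sequence exists.*

*Proof.* We first prove (i) and find a factorisation $1-M_\beta=(1-S)D$ with $D$ invertible and commuting with $S$.

In discrete time, let $S=e^{-i\beta}T$. Then (i) is clear. We have $1-\frac12(w^N+w^{N+1})=(1-w)p(w)$ for a polynomial $p$ without zeros in the closed unit disc. Take $D=p(S)$.

In continuous time, let $G=A-i\beta$ and $S=(1-G)^{-1}$. For compactly supported $b\in L^1[0,\infty)$, write $[b]=\int b(t)e^{tG}dt$ and $\hat b(\zeta)=\int b(t)e^{\zeta t}dt$. The spectral mapping theorem for the Hille–Phillips calculus [13, Chapter XVI] gives
$$\sigma([b])\subseteq\{0\}\cup\hat b(\sigma(G)).$$
Let $a=\mathbf 1_{[N,N+1]}$ and $b(t)=\int_t^\infty a$. Then $M_\beta=[a]$, and $|\hat a(\zeta)|<1$ whenever $\operatorname{Re}\zeta\le0$ and $\zeta\ne0$. This proves (i).

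Moreover, $G[b]=M_\beta-1$, $\zeta\hat b(\zeta)=\hat a(\zeta)-1$ and $\hat b(0)>0$. So the operator $D=(1-G)[b]=1+[b-a]$ has spectrum in
$$\{1\}\cup\{(1-\zeta)\hat b(\zeta):\operatorname{Re}\zeta\le0\},$$
a set which omits $0$. Finally, $1-M_\beta=D-[b]=(1-S)D$.

For (ii), suppose $(1-M_\beta)z_k\to0$. Then $(1-S)z_k\to0$, which suffices in discrete time. In continuous time, $y_k=Sz_k$ satisfies $Gy_k=y_k-z_k\to0$, so $e^{tG}z_k-z_k\to0$. The converse follows by dominated convergence.

For (iii), note that $\beta\in\Sigma$ if and only if $1\in\sigma(S)$. By (i), if $1\in\sigma(M_\beta)$, then $1$ is an approximate eigenvalue of $M_\beta$. ∎

## 3. Sequences of positive type and the proof of Theorem A

Let $w$ denote the coordinate function on the unit circle $\mathbb T$. A sequence $(R_j)_{j\in\mathbb Z}$ of bounded operators on a complex Banach lattice $F$ is *of positive type* if $\sum c_jR_j\ge0$ for every trigonometric polynomial $\sum c_jw^j\ge0$.

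In this case $w^j\mapsto R_j$ extends to a bounded positive linear map $\Phi:C(\mathbb T)\to\mathcal L(F)$. Indeed, $-\|p\|_\infty R_0\le\Phi(p)\le\|p\|_\infty R_0$ for real trigonometric polynomials $p$.

Approximating $g\in C(\mathbb T)$ by sums $\sum g(w_l)\chi_l$, where $(\chi_l)$ is a partition of unity, gives $|\Phi(g)h|\le\Phi(|g|)|h|$. Consequently,
$$|g|\le g'\quad\Longrightarrow\quad r(\Phi(g))\le r(\Phi(g')).\tag{4}$$

**Proposition 2.** *Let $(R_j)$ be of positive type, with $r(R_0)\le1$ and $1\in\sigma(R_1)$. Then $1\in\sigma(R_m)$ for all $m\in\mathbb Z$.*

*Proof.* By (4), $r(R_1)\le1$, so $1$ is an approximate eigenvalue of $R_1$. Passing to $(\ell^\infty(F)/c_0(F))''$ preserves positive type and does not enlarge spectra. We may therefore assume that $F$ is Dedekind complete and that $R_1z=z$ for some $z\ne0$. Put $x=|z|$.

There is an invertible operator $U$ with $Ux=z$ which is a norm limit of finite sums $\sum u_kP_k$. Here $u_k\in\mathbb T$, and the $P_k$ are disjoint band projections with sum $1$. To construct $U$, represent the ideal generated by $x$ as $C(\Omega)$ with $\Omega$ extremally disconnected. Approximate the unimodular function $z$ uniformly by locally constant unimodular functions, and use the identity on the band disjoint from $x$.

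The sequence $(U^{-j}R_jU^j)$ is again of positive type. Indeed, if $U=\sum u_kP_k$, then
$$\sum_jc_jU^{-j}R_jU^j=\sum_{k,l}P_k\Big(\sum_jc_j(\bar u_ku_l)^jR_j\Big)P_l ,$$
and rotations of non-negative polynomials are non-negative. The general case follows by taking limits.

Let $\Phi$ be the map associated with this new sequence. Then $\Phi(w)x=x$. It follows that $\Phi(\operatorname{Re}w)x=x$ and $\Phi(1)x\ge x$.

Consider the closed set
$$\mathcal G=\{g\in C(\mathbb T):\|g\|_\infty\le1,\ 1\in\sigma(\Phi(g))\}.$$
It has two properties.

* **(a)** If $0\le g\le1$ and $r(\Phi(g))\ge1$, then $g\in\mathcal G$. This holds by (4), because the spectral radius of a positive operator lies in its spectrum.
* **(b)** Let $\zeta\mapsto g_\zeta$ be a holomorphic map from a connected open set into the closed unit ball of $C(\mathbb T)$. If one $g_\zeta$ belongs to $\mathcal G$, then all do.

To prove (b), consider $\zeta\mapsto r\big(\frac12(1+\Phi(g_\zeta))\big)$. This function is subharmonic by Vesentini's theorem [5, Theorem 3.4.7]. By (4) it is at most $1$, with equality exactly when $g_\zeta\in\mathcal G$. Now apply the maximum principle.

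Let $v=(3+\operatorname{Re}w)/4$. Since $\Phi(v)x\ge x$, property (a) gives $v\in\mathcal G$. Applying (b) to $v^\zeta$, $\operatorname{Re}\zeta>0$, gives $v^s\in\mathcal G$ for all $s>0$.

Fix $\delta>0$ and put $g=(1+\delta|w^m-1|)^{-1}$. For each $\theta\in(0,1)$ we have $g\ge\theta v^s$ when $s$ is large. Thus $g\in\mathcal G$ by (4) and (a).

If $\operatorname{dist}(\zeta,[0,1])<\delta$, then $|1+\zeta(w^m-1)|\le1+\delta|w^m-1|$. So (b) applies to $g_\zeta=g\,(1+\zeta(w^m-1))$ and gives $gw^m\in\mathcal G$. Letting $\delta\to0$, we obtain $w^m\in\mathcal G$. Since $\Phi(w^m)$ is similar to $R_m$, the claim follows. ∎

*Proof of Theorem A.* Choose $N$ so that $T_t\ge0$ for $t\ge N$, and let $\beta\in\Sigma$. For $p=\sum c_jw^j$ we have
$$\sum_jc_jM_{j\beta}=\int p(e^{-i\beta t})\,T_t\,d\nu(t).\tag{5}$$
Thus $(M_{j\beta})_j$ is of positive type. Lemma 1 and Proposition 2 give $m\beta\in\Sigma$ for all $m$. ∎

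## 4. From individual positivity to uniform domination

In Sections 4 and 5 the semigroup is individually eventually positive. A closed ideal $B$ is *eventually invariant* if $T_tB\subseteq B$ for all large $t$.

**Lemma 3.** *Let $B\subseteq E$ be a closed ideal.*

**(a)** *If the orbit of each $h\in B_+$ eventually stays in $B$, then $B$ is eventually invariant.*

**(b)** *There are $f_0\in B_+$ and $t_0$ with the following property. Put $V=\{f\in B_+:\|f-f_0\|<1\}$. For all $t\ge t_0$, $f\in V$ and $h\in B_+$, the vector $T_th$ is real, $T_tf\ge0$, and*
$$T_th\ge-\|h\|\,T_tf.$$

**(c)** *For every $h\in E_+$ there are $\delta,C,\tau>0$ such that, for all $t\ge\tau$,*
$$T_tg\ge0\quad\text{if }0\le g\le h\text{ and }\|h-g\|\le\delta,$$
$$|T_tg|\le C\,T_th\quad\text{if }|g|\le h.$$

Part (a) is the argument of [4, Section 2]. The second estimate in (c) is essentially [2, Corollary 2.2].

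*Proof.* (a) The closed subspaces $\{h\in B:T_th\in B\text{ for all }t\ge n\}$ cover $B$. By Baire's theorem, one of them equals $B$.

(b) The closed cones $\{f\in B_+:T_tf\ge0\text{ for all }t\ge n\}$ cover the complete metric space $B_+$. One of them has a relative interior point. After scaling, it contains $\{f\in B_+:\|f-f_0\|<2\}$ for some $f_0$. Hence it contains $f$ and $f+h/\|h\|$ for all $f\in V$ and $0\ne h\in B_+$.

(c) Assume $h\neq0$. The closed sets
$$F_n=\{g\in[0,h]:T_tg\ge0\text{ and }T_t(h-g)\ge0\text{ for all }t\ge n\}$$
cover $[0,h]$. So some $F_\tau$ contains a closed ball of $[0,h]$, with centre $g_0$ and radius $\delta>0$.

Let $d\in[0,h]$ with $\|d\|\le\delta$. By the Riesz decomposition property, $d=d_1+d_2$ with $0\le d_1\le g_0$ and $0\le d_2\le h-g_0$. Both $g_0-d_1$ and $g_0+d_2$ lie in $F_\tau$. Therefore, for $t\ge\tau$,
$$T_t(h-d)=T_t(g_0-d_1)+T_t\big(h-(g_0+d_2)\big)\ge0.$$
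This is the first estimate.

Now let $g\in[0,h]$ and $\theta=\min(1,\delta/\|h\|)$. Taking $d=\theta g$ and $d=\theta(h-g)$ gives $|T_tg|\le\theta^{-1}T_th$. A general $g$ with $|g|\le h$ splits into four such parts. ∎

From now until the end of Section 5, the norm of $E$ is order continuous.

Let $\mathcal J(B)$ be the closure in $\ell^\infty(B)$ of the ideal of order bounded sequences. Its elements are called *almost order bounded*. The quotient by $\mathcal J(B)$ is related to the measure of non-semicompactness of de Pagter and Schep [7].

We use the following standard consequences of order continuity; see [1, Section 4.1] and [14, Section 2.4].

* **(O1)** Every almost order bounded sequence has a weakly convergent subsequence.
* **(O2)** An almost order bounded, weakly null sequence of positive vectors is norm null.
* **(O3)** Every closed ideal $B$ is the range of a band projection $P_B$. The closure of a principal ideal carries a strictly positive functional.

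**Lemma 4.** *Let $h_k\ge0$ and $h_k\to h$ weakly. Then, for every sufficiently large $t$, we have $\|(T_th_k)^-\|\to0$ as $k\to\infty$.*

*Proof.* Take $f_0,t_0$ from Lemma 3(b) with $B=E$, and $\delta,\tau$ from Lemma 3(c). Fix $t\ge\max(t_0,\tau)$. If $g\ge0$ and $\|g-h\|\le\delta$, then
$$T_tg=T_t(g\wedge h)+T_t\big((g-h)^+\big)\ge-\|g-h\|\,T_tf_0.\tag{6}$$

Represent the ideal generated by $T_tf_0+\sum2^{-k}|T_th_k|$ as $C(\Omega)$, and let $\omega\in\Omega$. Suppose that $(T_th_k)(\omega)\le-\eta<0$ along a subsequence. By Mazur's lemma, there are convex combinations $g$ of this subsequence arbitrarily close to $h$. They satisfy $(T_tg)(\omega)\le-\eta$, which contradicts (6).

Hence $(T_th_k)^-\to0$ pointwise on $\Omega$. Also, $(T_th_k)^-\le(\sup_l\|h_l\|)\,T_tf_0$. So this sequence is weakly null in $C(\Omega)$, and therefore in $E$. Apply (O2). ∎

## 5. Proof of Theorem B

Suppose that $\beta\in\Sigma$ and $m\beta\notin\Sigma$ for some $m\in\mathbb Z$. We derive a contradiction.

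We will use the following observation twice. It holds for every $N$.

> **(Q)** Let $Y_0\subseteq Y_1$ be closed ideals of $E$, or of $\ell^\infty(E)$, that are invariant under all $M_{j\beta}$. If the induced sequence on $Y_1/Y_0$ is of positive type, then $1-M_\beta$ is invertible on $Y_1/Y_0$.

Indeed, by Lemma 1 the inverse $(1-M_{m\beta})^{-1}=\lim_{r\downarrow1}(r-M_{m\beta})^{-1}$ exists and is a norm limit of polynomials in $M_{m\beta}$. So $1-M_{m\beta}$ is invertible on $Y_1/Y_0$. The operator induced by $M_0$ has spectral radius at most $1$. Thus (Q) follows from Proposition 2.

### Step 1. Almost order boundedness

*If $B$ is an eventually invariant closed ideal and $N$ is large, then $1-M_\beta$ is invertible on $\ell^\infty(B)/\mathcal J(B)$.*

Take $f_0,t_0$ from Lemma 3(b). Choose $N\ge t_0$ so that $T_tB\subseteq B$ for $t\ge N$. Let $S$ be the operator (5) for some $p\ge0$. Then $Sf_0\ge0$, and $Sh\ge-\|h\|Sf_0$ for $h\in B_+$. For $0\le h\le g\in B$ this gives
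$$-\|g\|Sf_0\le Sh\le Sg+\|g\|Sf_0 .$$
So $S$ leaves $\mathcal J(B)$ invariant. The same is then true of each $M_{j\beta}$, which is a linear combination of such operators.

If $(h_k)$ is a bounded sequence in $B_+$, then $((Sh_k)^-)$ is order bounded. Hence $S$ induces a positive operator on the quotient, and (Q) applies.

Taking $B=E$, we see that *every $\beta$-sequence is almost order bounded.*

### Step 2. The ideal attached to a $\beta$-sequence

For $z\in E$, define $z^{[m]}$ by applying the continuous, positively homogeneous function $re^{i\alpha}\mapsto re^{im\alpha}$ to $z$. Then $|z^{[m]}|=|z|$.

Call a $\beta$-sequence *regular* if $(z_k)$, $(|z_k|)$ and $(z_k^{[m]})$ all converge weakly. By Step 1 and (O1), every $\beta$-sequence has a regular subsequence.

Let $(z_k)$ be regular, and let $x$ be the weak limit of $|z_k|$. Below, $o(1)$ denotes a sequence that tends to zero in norm as $k\to\infty$, for fixed $t$. We claim that, for each $\theta\in(0,1)$ and all large $t$,
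$$T_t|z_k|\ge\theta|z_k|-o(1),\qquad\text{and hence}\qquad T_tx\ge\theta x.\tag{7}$$

Choose a finite set $\Gamma\subseteq\mathbb T$ with $\max_{a\in\Gamma}\operatorname{Re}(\bar a\zeta)\ge\theta|\zeta|$ for all $\zeta\in\mathbb C$. Apply Lemma 4 to the sequences $|z_k|-\operatorname{Re}(\bar az_k)$, $a\in\Gamma$. Since $T_t$ is real for large $t$, we obtain
$$T_t|z_k|\ge\operatorname{Re}(\bar ae^{i\beta t}z_k)-o(1).$$
Taking the supremum over $a\in\Gamma$ proves (7).

Choose $s>0$ with $x\le2T_sx$. Then choose $\tau$ with
$$0\le T_tx\le2T_{t+s}x\qquad(t\ge\tau).$$
Let $B(x)$ be the closed ideal generated by $\{T_tx:t\ge\tau\}$. By the last inequality, it does not change when $\tau$ is increased. So it is contained in every eventually invariant closed ideal that contains $x$. It contains $x$ by (7).

Let $(t_j)$ be dense in the set of times $t\ge\tau$. Put $e=\sum c_jT_{t_j}x$ with sufficiently small $c_j>0$. The principal ideal of $e$ is dense in $B(x)$, and $T_te\in B(x)$ for all $t$. By the second estimate in Lemma 3(c), $B(x)$ is eventually invariant.

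By (O2), $(1-P_{B(x)})|z_k|\to0$ in norm. So $(P_{B(x)}z_k)$ is a $\beta$-sequence.

Call a closed ideal *critical* if it is eventually invariant and contains a $\beta$-sequence. We have shown:

*The ideal $B(x)$ is critical, and it is the smallest eventually invariant closed ideal containing $x$.*

### Step 3. There is a minimal critical ideal

Let $B_1$ be an ideal obtained as in Step 2, with the vector $e$ constructed there. Let $\varphi_1$ be a strictly positive functional on $B_1$. The function $\mu(B)=\varphi_1(P_Be)$ is strictly increasing on the closed ideals of $B_1$.

Choose critical ideals $B_{n+1}\subseteq B_n$ with
$$\mu(B_{n+1})\le\inf\{\mu(B'):B'\subseteq B_n\text{ critical}\}+1/n.$$
With $N=1$, choose unit vectors $z_n\in B_n$ such that $\|(1-M_\beta)z_n\|\le1/n$. By Lemma 1 they form a $\beta$-sequence.

Along a regular subsequence, the weak limit $x$ of $|z_n|$ belongs to every $B_n$. Hence $B:=B(x)$ is a critical ideal contained in every $B_n$. If $B'\subseteq B$ is critical, then $\mu(B)\le\mu(B')+1/n$ for all $n$, so $B'=B$.

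Fix this minimal critical ideal $B$. Take $f_0,V,t_0$ for $B$ from Lemma 3(b). Increase $t_0$ so that $t_0\ge1$ and $T_tB\subseteq B$ for $t\ge t_0$. Fix $N\ge t_0$.

### Step 4. A dense ideal dominated by every $f\in V$

Let $K$ be the convex cone of all $h\in E$ such that $T_th\ge0$ for all large $t$. It contains $E_+$ and is invariant under every $T_t$. Write $g\preceq h$ if $h-g\in K$.

Let $\mathcal H$ be the set of finite sums $\sum c_jT_{t_j}$ with $c_j\ge0$. Define
$$I=\{g\in B:\text{ there is }H\in\mathcal H\text{ with }|g|\preceq Hf\text{ for all }f\in V\}.$$
This is an ideal. *We claim that it is dense in $B$.*

Let $t\ge t_0$. By Lemma 3(b), $(T_th)^-\in I$ for every $h\in B_+$. If $g\in I_+$ and $H$ is as in the definition of $I$, then
$$|T_tg|=T_tg+2(T_tg)^-\preceq(T_tH+2\|g\|T_t)f\qquad(f\in V).$$
Thus $T_tI\subseteq I$, and $T_t$ induces a positive operator on $B/\overline I$.

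By (5) and (Q), $1-M_\beta$ is invertible on $B/\overline I$. So the distance of any $\beta$-sequence in $B$ from $\overline I$ tends to zero. Therefore $\overline I$ is critical, and minimality gives $\overline I=B$.

### Step 5. A $\beta$-sequence dominated by averages of one orbit

*There are $y\in I_+$, constants $C>0$ and $\tau\ge t_0$, and a $\beta$-sequence $(z_k)$ in $B$ such that $T_ty\ge0$ for $t\ge\tau$ and*
$$|z_k|\le Cv_k,\qquad\text{where}\quad v_k=\frac1k\int_{[\tau,\infty)}e^{-t/k}T_ty\,dt.\tag{8}$$

Let $L_k=L(1/k+i\beta)$, and let $\rho_k$ be the norm of $L_k:B\to E$. Apply (1) with $t=1$ to a $\beta$-sequence in $B$. This gives
$$\rho_k\ge(1-e^{-1/k})^{-1}\int_{[0,1)}e^{-s/k}ds\ge k.$$

Choose unit vectors $h_k\in B$ with $\|L_kh_k\|\ge\rho_k/2$. By Step 1,
$$h_k=(1-M_\beta)g_k+u_k$$
with $(g_k)\in\ell^\infty(B)$ and $(u_k)\in\mathcal J(B)$. By (2),
$$\|L_k(1-M_\beta)g_k\|=O(1+\rho_k/k)=o(\rho_k).$$

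Since $I$ is dense in $B$, truncation gives $y\in I_+$ and vectors $u_k'$ with $|u'_k|\le y$ and $\|u_k-u'_k\|\le1/4$. Hence $\liminf\|L_ku'_k\|/\rho_k\ge1/4$. By (2) again, $(\rho_k^{-1}L_ku'_k)$ is a $\beta$-sequence.

Take $C$ and $\tau\ge t_0$ from Lemma 3(c), applied to $y$. Put
$$z_k=\rho_k^{-1}\int_{[\tau,\infty)}e^{-(1/k+i\beta)t}T_tu'_k\,dt\in B.$$
By (3), $z_k-\rho_k^{-1}L_ku'_k\to0$. So $(z_k)$ is a $\beta$-sequence, and it satisfies (8).

### Step 6. A subinvariant functional

By (8), $\|kv_k\|\to\infty$. By the uniform boundedness principle, there is $\varphi_0\in E'_+$ for which the non-negative sequence $\varphi_0(kv_k)$ is unbounded.

Put $\ell_k(h)=\operatorname{Re}\varphi_0(L(1/k)h)$. By (3), the sequence $(\ell_k(h))$ is bounded below for each $h\in K$. Also, $\ell_k(y)\to+\infty$ along some free ultrafilter $\mathcal U$. Define
$$\psi(h)=\lim_{\mathcal U}\frac{\ell_k(h)}{\ell_k(y)}\in[0,\infty]\qquad(h\in K).$$

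The map $\psi$ is additive and positively homogeneous, hence monotone for $\preceq$. By (1), $\ell_k(T_th)=e^{t/k}\ell_k(h)+O(1)$. So $\psi(T_th)=\psi(h)$ for all $t$.

Since $y\in I$, there is $H=\sum c_jT_{t_j}$ with $y\preceq Hf$ for all $f\in V$. Thus
$$1=\psi(y)\le\Big(\sum c_j\Big)\psi(f)\qquad(f\in V).\tag{9}$$

Now pass to the lower semicontinuous envelope on $B_+$:
$$\Psi(h)=\sup_{\delta>0}\ \inf\{\psi(g):g\in B_+,\ \|g-h\|<\delta\}.$$
Then $\Psi\le\psi$. Since (9) holds on a relative neighbourhood of $f_0$, we have $\Psi(f_0)>0$.

Clearly $\Psi$ is positively homogeneous and subadditive. It is also superadditive: if $g\to h_1+h_2$, split $g=g\wedge h_1+(g-h_1)^+$. Thus $\Psi$ is additive and monotone.

For $h\in B_+$, choose $g_n\to h$ in $B_+$ with $\psi(g_n)\to\Psi(h)$. Replacing $g_n$ by $g_n\wedge h$, we may assume $g_n\in[0,h]$. By the first estimate in Lemma 3(c), $T_tg_n\in B_+$ for all large $t$ and $n$. Therefore
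$$\Psi(T_th)\le\liminf_n\psi(T_tg_n)=\Psi(h)\qquad\text{for all large }t.\tag{10}$$

By (10) and Lemma 3(a), the closed ideal $Z=\{h\in B:\Psi(|h|)=0\}$ is eventually invariant. It is a proper ideal of $B$, since $f_0\notin Z$.

Pass to a regular subsequence of the sequence in Step 5, and let $x\in B_+$ be the weak limit of $|z_k|$. Minimality gives $B(x)=B$, so $x\notin Z$ by Step 2.

The set $\{h\in B_+:\Psi(h)\le1\}$ is closed and convex. It contains $0$ and all $T_ty$ with $t\ge\tau$. The weights in (8) have total mass at most $1$, so this set contains every $v_k$. It therefore contains $|z_k|/C$ and the weak limit $x/C$. We conclude that
$$0<\Psi(x)<\infty.$$

The set $W=\{h\in B_{\mathbb R}:\Psi(|h|)\le1\}$ is closed, convex and solid, and it omits a large multiple of $x$. By the Hahn–Banach theorem, there is a continuous real functional $\ell$ with $\ell\le1$ on $W$ and $\ell(x)>0$. Put $\varphi=|\ell|\circ P_B\in E'_+$. Since $W$ is solid,
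$$\varphi\le\Psi\ \text{ on }B_+,\qquad\varphi(x)>0.$$

Define a continuous seminorm on $\ell^\infty(E)$ by
$$q((h_k))=\limsup_k\varphi(|h_k|),$$
and write $\mathbf z=(z_k)$. For $\theta\in(0,1)$ and large $t$, (7), (10) and the additivity of $\Psi$ give
$$q(T_t|\mathbf z|-|\mathbf z|)\le\varphi(T_tx-\theta x)+(1-\theta)\varphi(x)\le2(1-\theta)\Psi(x).$$
Hence
$$q(T_t|\mathbf z|-|\mathbf z|)\to0\qquad(t\to\infty).\tag{11}$$

### Step 7. The contradiction

We use an argument of Korovkin type to show that
$$q\big(T_t\mathbf z^{[m]}-e^{im\beta t}\mathbf z^{[m]}\big)\to0\qquad(t\to\infty).\tag{12}$$

Fix $\eta>0$ and let $\kappa=m^2/(2\eta)$. For $u,a\in\mathbb T$,
$$|u^m-a^m|\le|m|\,|u-a|\le\eta+\kappa\big(1-\operatorname{Re}(\bar au)\big).$$
Consequently, for all $z\in E$,
$$\big|z^{[m]}-a^m|z|\big|\le D_a(z):=\eta|z|+\kappa\big(|z|-\operatorname{Re}(\bar az)\big).\tag{13}$$
Choose a finite set $\Gamma\subseteq\mathbb T$ such that $\inf_{a\in\Gamma}D_a(z)\le2\eta|z|$ for all $z$.

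For $a\in\Gamma$, put $d_k=z_k^{[m]}-a^m|z_k|$. The four sequences $D_a(z_k)\pm\operatorname{Re}d_k$ and $D_a(z_k)\pm\operatorname{Im}d_k$ are positive and weakly convergent. By Lemma 4, for all large $t$,
$$|T_td_k|\le2T_tD_a(z_k)+o(1).$$

Put $e_k=\big|T_t|z_k|-|z_k|\big|$. Since $(z_k)$ is a $\beta$-sequence and $T_t$ is real,
$$T_tD_a(z_k)\le D_a(e^{i\beta t}z_k)+(\eta+\kappa)e_k+o(1).$$
Combine these two estimates with (13) for $z=e^{i\beta t}z_k$. This gives
$$\big|T_tz_k^{[m]}-e^{im\beta t}z_k^{[m]}\big|\le3D_a(e^{i\beta t}z_k)+(1+2\eta+2\kappa)e_k+o(1).$$

Take the infimum over $a\in\Gamma$ and apply $\varphi$. By (11), the upper limit in (12) is at most $6\eta\varphi(x)$. Since $\eta$ was arbitrary, (12) follows.

Let $M=M_{m\beta}$. Then $M^n=\int e^{-im\beta t}T_t\,d\nu^{*n}(t)$, where $\nu^{*n}$ is a probability measure with compact support in $[n,\infty)$. By (12) and the reverse Fatou lemma,
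$$q(M^n\mathbf z^{[m]}-\mathbf z^{[m]})\to0.$$
Since $r(M)\le1$, we may take Abel means. As $r\downarrow1$,
$$q\big(\mathbf z^{[m]}-(r-1)(r-M)^{-1}\mathbf z^{[m]}\big)\le(r-1)\sum_{n\ge0}r^{-n-1}q\big(\mathbf z^{[m]}-M^n\mathbf z^{[m]}\big)\to0.$$

But $1\notin\sigma(M)$, so $(r-1)(r-M)^{-1}\to0$ in norm. Hence $q(\mathbf z^{[m]})=0$. This contradicts $q(\mathbf z^{[m]})=\varphi(x)>0$ and proves Theorem B. ∎

**Corollary 5.** *In the situation of Theorem A or Theorem B, suppose that $(e^{tA})$ is eventually norm continuous, for example analytic. Then $s(A)$ is the only spectral value of $A$ with maximal real part.*

*Proof.* The set $\Sigma$ is non-empty and bounded by [9, Theorem II.4.18]. Cyclicity forces $\Sigma=\{0\}$. ∎

## 6. Proof of Theorem C

We construct real operators and then complexify. Let $J$ be the rotation of $\mathbb R^2$ by $\pi/2$.

**Operators.** Since the norm is not order continuous, there are $u\ge0$ and a disjoint sequence $(x_k)$ in $[0,u]$ with $\inf\|x_k\|>0$ [14, Theorem 2.4.2]. Its closed real span $X$ is isomorphic to $c_0$. Moreover, there is a constant $C$ such that $|x|\le C\|x\|u$ for all $x\in X$.

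Since $E$ is separable, there is a strictly positive functional $\varphi$ on $E_{\mathbb R}$ with $\varphi(u)=1$. The space $X_0=X\cap\ker\varphi$ is a closed hyperplane of $X$, so it is also isomorphic to $c_0$. By Sobczyk's theorem, a copy of $c_0$ in a separable Banach space is complemented. Thus $\ker\varphi=X_0\oplus Y$ for some closed subspace $Y$, and
$$E_{\mathbb R}=\mathbb Ru\oplus X_0\oplus Y.$$
Let $\Pi$ be the corresponding projection onto $X_0$.

Identify $X_0$ with $c_0(\mathbb N;\mathbb R^2)$. Define
$$S=\bigoplus_k(1-1/k)J,\qquad T=1\oplus S\oplus0.$$
Then $T$ is power bounded, and its peripheral spectrum is $\{1,i,-i\}$. For $0\ne h\ge0$ and $n\ge1$,
$$T^nh=\varphi(h)u+S^n\Pi h\ge\big(\varphi(h)-C\|S^n\Pi h\|\big)u.$$
Since $\varphi(h)>0$ and $S^n\to0$ strongly, $T^nh\ge0$ for all large $n$.

**Semigroups.** On $c$, take $u=\mathbf 1$ and a strictly positive functional $\varphi$ with $\varphi(u)=1$. The real kernel of $\varphi$ is isomorphic to $c_0(\mathbb N;\mathbb R^2)$. On $\mathbb Ru\oplus\ker\varphi$ define
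$$A=0\oplus\bigoplus_k(J-1/k).$$
This bounded operator generates a bounded semigroup, and $\sigma(A)\cap i\mathbb R=\{0,i,-i\}$. For every $h$, we have $e^{tA}h\to\varphi(h)\mathbf 1$ in the supremum norm. So the semigroup is individually eventually positive. ∎

**Remark.** The positivity assumption in Theorem B cannot be replaced by its weak version. On $\ell^2$, let $u$ be a unit vector with strictly positive entries. Define $T=1\oplus S$ as above, now with $u^\perp\cong\ell^2(\mathbb N;\mathbb R^2)$. For all $g,h\ge0$ we have $\langle T^nh,g\rangle\ge0$ for large $n$, but the peripheral spectrum is $\{1,i,-i\}$.
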